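\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
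\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\bfg}{{\bar{\mathfrak g}}}
\newcommand{\bfn}{\bar{\mathfrak n}}
\newcommand{\II}{\mathcal I}
\newcommand{\Bind}{\mathbf B}
\newcommand{\HH}{\mathsf H}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Finite-dimensionality and growth of global Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko and Mozgovoy proved that the global Weyl modules of a Lie algebra
$\bfg$ are finite-dimensional if $\bfg$ is thin over a semisimple subalgebra
$\fg$. We replace thinness by a necessary and sufficient condition: $\fg$
generates $\bfg$ as an ideal, and all quotients of $\bfg$ with finitely many
weights are finite-dimensional. In the thin case we bound the dimensions of
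the Weyl modules, and for $\fg=\fsl_2$ the bound is the best possible. For
Hamiltonian vector fields on the plane vanishing at the origin, we show that
$\log\dim W(n)\sim3(\zeta(3)/2)^{1/3}n^{2/3}$. The same asymptotic formula
holds for the local Weyl modules and for their socles.
\end{abstract}

\maketitle

\section{Introduction}

Chari and Pressley \cite{CP} defined Weyl modules as universal integrable
highest weight modules over loop algebras. Their construction was later carried
over to currents on affine varieties \cite{FL,CFK}, to root-graded Lie algebras
\cite{MNS}, and to non-negatively graded Lie algebras \cite{Kh}. Most of the
known finite-dimensionality theorems, such as those of \cite{CP,FL} and the
theorem of Lau and Mathieu for Tits--Kantor--Koecher algebras \cite{LM}, concern
local Weyl modules, whose highest weight space is finite-dimensional by
definition. Global Weyl modules are usually infinite-dimensional. Some
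exceptions were found by Chari, Kus and Odell \cite{CKO}.

A general result on global Weyl modules was obtained by Dotsenko and Mozgovoy
\cite{DM}. Let $\bfg$ be a Lie algebra with a finite-dimensional semisimple
subalgebra $\fg$ whose adjoint action on $\bfg$ is integrable. They call $\bfg$
\emph{thin} if each irreducible $\fg$-module occurs in it finitely many times
and the trivial module does not occur. For a finite set $\Omega$ of dominant
weights and a $\fg$-module $E$, let $\Bind_\Omega(E)$ be the largest quotient of
$U(\bfg)\otimes_{U(\fg)}E$ whose irreducible $\fg$-summands have highest weights
in $\Omega$. The global Weyl modules $W(\lambda)$ are of this form. The main
theorem of \cite{DM} says that $\Bind_\Omega$ preserves finite-dimensionality
when $\bfg$ is thin. To our knowledge, this is the strongest result of its kind
so far.

We improve that theorem in two directions. First, we determine exactly when its
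conclusion holds. We also drop the assumption of \cite{DM} that all weights of
$\bfg$ are comparable with zero in the dominance order.

\begin{itheorem}\label{A}
The following conditions are equivalent.
\begin{enumerate}
\item All global Weyl modules of $\bfg$ are finite-dimensional.
\item All functors $\Bind_\Omega$ preserve finite-dimensionality.
\item The ideal generated by $\fg$ is $\bfg$, and every quotient Lie algebra of
$\bfg$ that has finitely many weights is finite-dimensional.
\end{enumerate}
\end{itheorem}

Neither half of the thinness condition is necessary. Theorem~\ref{A} applies to
every finite-dimensional perfect Lie algebra with its Levi subalgebra, to the Lie
algebra $[U(\fg),U(\fg)]$, and to an algebra of contact vector fields in which
all nonzero multiplicities, including that of the trivial module, are infinite.

Second, we make the theorem quantitative. For a thin algebra over any $\fg$, we
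bound $\dim\Bind_\Omega(E)$ by a partition function (Theorem~\ref{th:bound}).
For Hamiltonian or divergence-free vector fields on $\bC^r$ vanishing at the
origin, this gives the correct order of growth of $\log\dim W(n\lambda)$ for
regular $\lambda$, namely $n^{r/(r+1)}$. In rank one we find the optimal bound.

\begin{itheorem}\label{B}
Let $\bfg$ be thin over $\fg=\fsl_2$, and let $a_m$ be the multiplicity of $L(m)$
in $\bfg/\fg$. Then, coefficient by coefficient,
\[
\sum_{n\ge0}\dim W(n)\,t^n\le\frac1{(1-t)^2}
\prod_{m\ge1}\frac1{(1-t^{\lceil m/2\rceil})^{(\lfloor m/2\rfloor+1)a_m}}.
\]
Equality holds if $\bfg$ is the semidirect product of $\fg$ and an abelian ideal.
\end{itheorem}

The main example of \cite{DM} is the graded Lie algebra $L_0(\HH_2)$ of
polynomial Hamiltonian vector fields on the plane that vanish at the origin. Its
global and local Weyl modules $W(n)$ and $W_\pi(n)$ were computed there for
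$n\le7$. For $1\le n\le7$ they end in degree $n-1$, and it was conjectured that
the socle of $W_\pi(n)$ is $L(1)$ for all $n\ge1$. The behaviour for large $n$ is
quite different.

\begin{itheorem}\label{C}
Let $\bfg=L_0(\HH_2)$ and $c=3(\zeta(3)/2)^{1/3}$. Let $W$ be either $W(n)$ or
$W_\pi(n)$, where $n\ge1$. Then
\begin{enumerate}
\item $\log\dim W=c\,n^{2/3}+O(n^{1/3})$;
\item the top degree of $W$ lies between $2n-O(n^{2/3})$ and $2n-2$;
\item $\log\dim\soc W=c\,n^{2/3}+O(n^{4/9})$.
\end{enumerate}
\end{itheorem}

In particular, the socle conjecture is false as stated. Remark~\ref{rm:socle}
discusses a weaker reading of it, which we do not decide.

From \cite{DM} we take the functors $\Bind_\Omega$ and the idea of passing to a
commutative situation by means of the PBW filtration. The finite-dimensionality
theorem of that paper is not used. Other borrowed ideas are credited where they
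appear.

\medskip
Section~\ref{sec:prelim} fixes the notation and describes the functors
$\Bind_\Omega$ through quotients of $U(\bfg)$. Section~\ref{sec:findim} contains
the proof of Theorem~\ref{A} and its applications. In Section~\ref{sec:bounds}
we prove Theorem~\ref{B} and the bound in arbitrary rank.
Section~\ref{sec:H2} is devoted to Theorem~\ref{C}.

\section{Bounded modules and Weyl modules}\label{sec:prelim}

\subsection{Notation}
The ground field is $\bC$. Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be a nonzero
finite-dimensional semisimple Lie algebra, and let $\fb=\fh\oplus\fn_+$. We write
$\Delta_+$ for the set of positive roots, $P$ for the weight lattice, $P_+$ for
the set of dominant weights, and $L(\mu)$ for the irreducible module of highest
weight $\mu\in P_+$. A $\fg$-module is \emph{integrable} if it is a direct sum of
modules $L(\mu)$. We call an integrable module \emph{bounded} if it has finitely
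many weights.

The \emph{height} of $\nu\in P$ is the integer
\[
\hgt\nu=\sum_{\alpha\in\Delta_+}\langle\nu,\alpha^\vee\rangle,
\]
so that simple roots have height $2$. The sets
$\Omega_n=\{\mu\in P_+:\hgt\mu\le n\}$ are finite, with
$\Omega_{-1}=\varnothing$ and $\Omega_0=\{0\}$. The highest weights of $L(\mu)$
and $L(\mu)^*$ have the same height. Each weight $\nu$ of $L(\mu)$ satisfies
\begin{equation}\label{eq:weights}
|\hgt\nu|\le\hgt\mu,\qquad
|\langle\nu,\alpha^\vee\rangle|\le\hgt\mu\quad(\alpha\in\Delta_+).
\end{equation}
For $\fg=\fsl_2$, the height identifies $P$ with $\bZ$. We write $u\asymp v$ if
$u=O(v)$ and $v=O(u)$.

From now on, $\bfg$ is a Lie algebra that contains $\fg$ and is integrable under
the adjoint action of $\fg$. A $\bfg$-module is called integrable or bounded if
it is so over $\fg$.

\subsection{Truncations}
Let $\Omega\subset P_+$ be finite, and let $J_\Omega$ be the kernel of the
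surjection $U(\fg)\to\prod_{\mu\in\Omega}\End L(\mu)$. A $\fg$-module is a direct
sum of modules $L(\mu)$ with $\mu\in\Omega$ exactly when $J_\Omega$ annihilates
it. Hence the category $\II_\Omega(\bfg)$ of $\bfg$-modules with this property is
the category of modules over
\[
U_\Omega=U(\bfg)/U(\bfg)J_\Omega U(\bfg).
\]
The forgetful functor from $\II_\Omega(\bfg)$ to integrable $\fg$-modules has the
left adjoint
\[
\Bind_\Omega(E)=\Bind^{\bfg}_\Omega(E)=U_\Omega\otimes_{U(\fg)}E.
\]
By uniqueness of adjoints, this is the functor $\Bind_\Omega$ of
\cite[\S3.1]{DM}. The functors $\Bind_{\le\lambda}$ of that paper are special
cases.

\subsection{Global Weyl modules}
Put $\bfn_+=\bigoplus_{\hgt\nu>0}\bfg_\nu$. For $\lambda\in P_+$, the
\emph{global Weyl module} $W(\lambda)$ is the universal integrable $\bfg$-module
generated by a vector $v_\lambda$ of weight $\lambda$ with $\bfn_+v_\lambda=0$.
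If all weights of $\bfg$ are comparable with zero, then $\bfn_+$ and
$W(\lambda)$ are the same as in \cite{DM}, and the next lemma is proved there.

\begin{lemma}\label{lm:weyl}
If $\hgt\lambda=n$, then $W(\lambda)\cong\Bind_{\Omega_n}(L(\lambda))$.
\end{lemma}

\begin{proof}
The weights of $\Bind_{\Omega_n}(L(\lambda))$ have height at most $n$, so
$\bfn_+$ kills its generator of weight $\lambda$. Let $M$ be any integrable
module generated by a vector $v$ of weight $\lambda$ with $\bfn_+v=0$. By the PBW
theorem, the weights of $M$ have height at most $n$, so
$M\in\II_{\Omega_n}(\bfg)$. Since $\fn_+v=0$, there is a $\fg$-module map
$L(\lambda)\to M$ sending the highest weight vector to $v$. By adjunction it
extends to a surjection $\Bind_{\Omega_n}(L(\lambda))\to M$.
\end{proof}

\begin{remark}
One can also define $\bfn_+$ by a generic real linear function $\ell$ that is
positive on $\Delta_+$, as in \cite{Kh}. The same proof identifies the resulting
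Weyl module with $\Bind_\Omega(L(\lambda))$ for the finite set
$\Omega=\{\mu\in P_+:\ell(\mu)\le\ell(\lambda)\}$. So these modules are also
finite-dimensional under the conditions of Theorem~\ref{A}.
\end{remark}

\section{A criterion for finite-dimensionality}\label{sec:findim}

\subsection{The ideal generated by \texorpdfstring{$\fg$}{g}}
We have $\bfg=\fz\oplus\fm$, where $\fz$ is the centralizer of $\fg$ and
$\fm=[\fg,\bfg]$ is the sum of the nontrivial isotypic components. Put
\[
\fk=\fm+[\fm,\fm].
\]

\begin{proposition}\label{prop:ideal}
The space $\fk$ is the ideal of $\bfg$ generated by $\fg$, and no proper ideal of
$\fk$ contains $\fg$. Moreover,
\[
\Bind_\Omega^{\bfg}(E)\cong U(\bfg)\otimes_{U(\fk)}\Bind^{\fk}_\Omega(E).
\]
In particular, if $\fk\ne\bfg$, then every nonzero module
$\Bind^{\bfg}_\Omega(E)$ is infinite-dimensional.
\end{proposition}

\begin{proof}
Since $[\fz,\fm]\subset\fm$, we have $[\fz,\fk]\subset\fk$ and
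$[\fm,\bfg]\subset\fk$. Thus $\fk$ is an ideal, and it contains $\fg$. An ideal
of $\bfg$ or of $\fk$ that contains $\fg$ also contains $[\fg,\fm]=\fm$, and
hence $\fk$.

Choose a complement to $\fk$ in $\bfg$ that lies in $\fz$, and an ordered basis
of it. For a $\fk$-module $M$, the module $U(\bfg)\otimes_{U(\fk)}M$ is the
direct sum of the spaces $u\otimes M$, where $u$ runs over the ordered monomials
in that basis. These monomials commute with $\fg$. Therefore induction sends
$\II_\Omega(\fk)$ to $\II_\Omega(\bfg)$, and the isomorphism follows by composing
left adjoints. If $\fk\ne\bfg$, there are infinitely many monomials $u$.
\end{proof}

\subsection{Main finite-dimensionality result}
The proof in \cite{DM} discards the bracket of $\bfg$ at an early stage. To
control the centralizer we have to keep it. We do so by a conjugation argument of
a kind familiar from the theory of integrable modules (cf.\ \cite[Ch.~3]{Kac}).

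\begin{lemma}\label{lm:nil}
Let $A$ be a unital associative algebra generated by a finite-dimensional Lie
subalgebra $\fq$, and let $N\ge1$. If the set $X=\{y\in\fq:y^N=0\}$ generates
$\fq$ as a Lie ideal, then $\dim A\le N^{\dim\fq}$.
\end{lemma}

\begin{proof}
For $a\in\fq$, the derivation $\ad a$ of $A$ preserves the finite-dimensional
spaces $\bC1+\fq+\dots+\fq^k$, which exhaust $A$. So $\exp(t\ad a)$ is an
automorphism of $A$ for each $t\in\bC$. It preserves $\fq$, and hence $X$.
Differentiating at $t=0$, we see that the span of $X$ is an ideal of $\fq$. Thus
$X$ contains a basis $y_1,\dots,y_l$ of $\fq$. By the PBW theorem, $A$ is spanned
by the monomials $y_1^{k_1}\cdots y_l^{k_l}$ with $0\le k_i<N$.
\end{proof}

The following statement contains Theorem~\ref{A}. The induction on idempotents
in its proof is modelled on the theory of quasi-hereditary algebras \cite{CPS}.

\begin{theorem}\label{th:main}
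The following conditions are equivalent.
\begin{enumerate}
\item $W(\lambda)$ is finite-dimensional for all $\lambda\in P_+$.
\item $\Bind_\Omega$ preserves finite-dimensionality for all finite
$\Omega\subset P_+$.
\item $\fk=\bfg$, and every bounded quotient Lie algebra of $\bfg$ is
finite-dimensional.
\item $U_\Omega$ is finite-dimensional for all finite $\Omega\subset P_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(4). Let $\fq$ be the image of $\bfg$ in $U_\Omega$. The left
regular module $U_\Omega$ has finitely many weights, and an element of
$U(\bfg)$ of adjoint weight $\nu$ shifts them by $\nu$. So, for $\nu$ outside a
finite set, all such elements vanish in $U_\Omega$. This has two consequences.
First, $\fq$ is bounded, hence finite-dimensional. Second, there is $N$ such that
$e^N=0$ in $U_\Omega$ for all root vectors $e\in\fg$. Root vectors generate
$\fg$, and $\fg$ generates $\bfg$ as an ideal, so Lemma~\ref{lm:nil} applies.

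(4)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(1) follows from
Lemma~\ref{lm:weyl}.

(2)$\Rightarrow$(3). The module $W(0)$ is finite-dimensional, and it is nonzero
because it maps onto the trivial module. Hence $\fk=\bfg$ by
Proposition~\ref{prop:ideal}. A bounded quotient of $\bfg$ lies in some
$\II_\Omega(\bfg)$ and is generated, as a module, by the image of $\fg$. It is
therefore a quotient of the finite-dimensional module $\Bind_\Omega(\fg)$.

(1)$\Rightarrow$(4). It suffices to treat the algebras $U_n=U_{\Omega_n}$. We use
induction on $n$, starting from $U_{-1}=0$. Let $\varepsilon$ be the element of
$U(\fg)/J_{\Omega_n}$ that acts on $L(\mu)$ by $1$ if $\hgt\mu=n$ and by $0$ if
$\hgt\mu<n$. It generates the ideal $J_{\Omega_{n-1}}/J_{\Omega_n}$, so
$U_{n-1}=U_n/U_n\varepsilon U_n$. By Lemma~\ref{lm:weyl}, the space
\[
U_n\varepsilon\cong
\Bind_{\Omega_n}\Big(\bigoplus_{\hgt\lambda=n}\End L(\lambda)\Big)
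\cong\bigoplus_{\hgt\lambda=n}W(\lambda)^{\oplus\dim L(\lambda)}
\]
is finite-dimensional. Duality of $\fg$-modules preserves the heights of highest
weights. Hence the antipode of $U(\bfg)$ preserves $J_{\Omega_n}$ and induces an
anti-automorphism of $U_n$ that fixes $\varepsilon$. So $\varepsilon U_n$ is
finite-dimensional as well. The same then holds for
$U_n\varepsilon U_n=(U_n\varepsilon)(\varepsilon U_n)$, and therefore for $U_n$.
\end{proof}

The two requirements in (3) are independent: $\fg\otimes\bC[t]$ satisfies only
the first, and $\fg\oplus\bC$ only the second.

\subsection{Applications of the criterion}
The theorem of \cite{DM} is the case $\fz=0$ of our first corollary. Here $\fz$
may even be infinite-dimensional.

\begin{corollary}\label{cor:finmult}
Suppose that every nontrivial irreducible $\fg$-module has finite multiplicity in
$\bfg$, and let $E$ be finite-dimensional. Then $\Bind_\Omega(E)$ is induced from
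a finite-dimensional $\fk$-module. If it is nonzero, it is finite-dimensional if
and only if $\fk=\bfg$.
\end{corollary}

\begin{proof}
The image of $\fm$ in a bounded quotient of $\fk$ is finite-dimensional. Since
$\fk=\fm+[\fm,\fm]$, so is the whole quotient. Now apply Theorem~\ref{th:main} to
$\fk$ and use Proposition~\ref{prop:ideal}.
\end{proof}

\begin{corollary}
Let $\bfg$ be finite-dimensional with Levi subalgebra $\fg$. Its global Weyl
modules are all finite-dimensional if and only if $\bfg$ is perfect.
\end{corollary}

\begin{proof}
We have $\fk\subset[\bfg,\bfg]$, and $\bfg/\fk$ is solvable. Hence $\fk=\bfg$ if
and only if $\bfg$ is perfect.
\end{proof}

We now give two families with infinite multiplicities. The polynomial contact
vector fields on $\bC^{2r+1}$ form the Lie algebra
$\bC[p_1,\dots,p_r,q_1,\dots,q_r,z]$ with the bracket
\[
[f,g]=\delta(f)g_z-f_z\delta(g)+\sum_i(f_{p_i}g_{q_i}-f_{q_i}g_{p_i}),
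\qquad\delta=2-\sum_i(p_i\partial_{p_i}+q_i\partial_{q_i}).
\]
Let $K_{k,m}$ consist of the products $z^kf$, where $f$ is homogeneous of degree
$m$ in the variables $p_i,q_i$. Then $\fg=K_{0,2}\cong\fsp_{2r}$, and
$K_{k,m}\cong S^m\bC^{2r}$ as a $\fg$-module. The sum of $\fg$ and all $K_{k,m}$
with $2k+m\ge3$ is a subalgebra $\bfg$. Each $S^m\bC^{2r}$, $m\ge0$, occurs in it
infinitely many times.

\begin{corollary}
This Lie algebra $\bfg$ satisfies the conditions of Theorem~\ref{th:main}.
\end{corollary}

\begin{proof}
For $z^kf\in K_{k,m}$ we have
\[
[z^kf,zq_i]=(2-m-k)z^kfq_i+z^{k+1}f_{p_i}.
\]
So an ideal of $\bfg$ containing $K_{k,m}$ and $K_{k,m+1}$, where $m\ge1$, also
contains $K_{k+1,m-1}$. Taking $m=1$ and $k\ge1$, we get $\fz\subset\fk$, so
$\fk=\bfg$. An ideal with bounded quotient contains $K_{0,m}$ for all $m\ge N$,
for some $N\ge2$. By induction on $k$, it contains all $K_{k,m}$ with $k+m\ge N$.
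Hence it has finite codimension.
\end{proof}

For the second family, write $U=U(\fg)$ and let $Z$ be its center. The identity
\begin{equation}\label{eq:cyc}
[ab,u]=[a,bu]+[b,ua]
\end{equation}
gives $[U,U]=[\fg,U]$, so $U=Z\oplus[U,U]$. The isotypic components of $[U,U]$
are torsion-free $Z$-modules, so all nonzero multiplicities are infinite. For
$\fg=\fsl_2$, each of Feigin's algebras $\fsl(\lambda)$ considered in
\cite[\S3.4]{DM} is a quotient of $[U,U]$.

\begin{corollary}
The Lie algebra $\bfg=[U,U]$ satisfies the conditions of Theorem~\ref{th:main}.
\end{corollary}

\begin{proof}
Here $\fz=0$, so $\fk=\bfg$. Let $I$ be an ideal of $\bfg$ with bounded quotient.
It is also a Lie ideal of $U$. Following Herstein \cite[Ch.~1]{Her}, consider
$T=\{a\in U:[a,U]\subset I\}$. This space contains $I$, so it is a Lie ideal, and
it is an associative subalgebra by \eqref{eq:cyc}. For $a,b\in T$ and $u,v\in U$
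we get
\[
[a,b]u=[a,bu]-b[a,u]\in T,\qquad v[a,b]u=[v,[a,b]u]+[a,b]uv\in T.
\]
Thus $T$ contains the two-sided ideal $J$ generated by $[T,T]$.

Let $(e,h,f)$ be the $\fsl_2$-triple of any root. For large $N$ we have
$e^N\in I$, so $J$ contains $[e^N,[f,e^N]]=2N^2e^{2N-1}$. By Lemma~\ref{lm:nil},
$J$ has finite codimension in $U$. Hence $[\fg,J]$ has finite codimension in
$[\fg,U]=\bfg$. Since $[\fg,J]\subset I$, so does $I$.
\end{proof}

\section{Dimension bounds}\label{sec:bounds}

\subsection{Reduction to an abelian ideal}
Put $V=\bfg/\fg$, and let $\fg\ltimes V$ be the semidirect product in which $V$
is an abelian ideal. The following lemma is a form of the filtration argument in
\cite[\S3.3]{DM}.

\begin{lemma}\label{lm:ab}
As a $\fg$-module, $\Bind_\Omega^{\bfg}(E)$ is a quotient of
$\Bind_\Omega^{\fg\ltimes V}(E)$.
\end{lemma}

\begin{proof}
Filter $M=\Bind_\Omega^{\bfg}(E)$ by $\fg$-submodules, letting $M^0$ be the image
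of $E$ and $M^{k+1}=M^k+\bfg M^k$. On the associated graded module, $V$ acts
$\fg$-equivariantly by operators of degree one. They commute because
$[\bfg,\bfg]M^k\subset M^{k+1}$. We obtain a $\fg\ltimes V$-module that is
generated by $M^0$ and is isomorphic to $M$ over $\fg$. It lies in
$\II_\Omega(\fg\ltimes V)$, so it is a quotient of
$\Bind_\Omega^{\fg\ltimes V}(E)$.
\end{proof}

If $\bfg$ is graded, with $\fg$ and $E$ in degree zero, then the spaces $M^k$ are
graded. In that case the lemma holds degree by degree.

\subsection{Graded case}\label{sec:graded}
In this subsection $\bfg=\bigoplus_{i\ge0}\bfg_{(i)}$ is graded, with
finite-dimensional components and $\bfg_{(0)}=\fg$. Put
$\fu=\bigoplus_{i>0}\bfg_{(i)}$. For a graded $\fb$-stable subalgebra
$\fa\subset\fu$, consider
\[
F=U(\fu)/U(\fu)\fa,\qquad
N(\lambda)=U(\bfg)\otimes_{U(\fb\oplus\fa)}\bC_\lambda,
\]
where $\fn_+\oplus\fa$ acts on $\bC_\lambda$ by zero. The adjoint action makes
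$F$ a graded $\fb$-module, with the same graded character as $S(\fu/\fa)$.
Inducing first to $\fb\oplus\fu$ and then to $\bfg$, we obtain from the PBW
theorem isomorphisms of $\fg$-modules
\begin{equation}\label{eq:N}
N(\lambda)_{(d)}\cong U(\fg)\otimes_{U(\fb)}(F_{(d)}\otimes\bC_\lambda).
\end{equation}
Let $W_\fa(\lambda)$ be the maximal integrable quotient of the $\bfg$-module
$N(\lambda)$. For $\fa=\fu\cap\bfn_+$, this is $W(\lambda)$. The next lemma is an
instance of a standard property of Zuckerman functors.

\begin{lemma}\label{lm:graded}
The module $W_\fa(\lambda)$ is graded, and its component of degree $d$ is the
maximal integrable quotient of the $\fg$-module \eqref{eq:N}.
\end{lemma}

\begin{proof}
The module \eqref{eq:N} has a finite filtration by Verma modules, so it has
finite length. Let $K_d$ be its smallest submodule of finite codimension. Every
$\fg$-module map from $N(\lambda)_{(d)}$ to an integrable module has
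finite-dimensional image, and so kills $K_d$. This applies to the map
\[
N(\lambda)_{(d)}\to\Hom\big(\bfg_{(i)},N(\lambda)_{(d+i)}/K_{d+i}\big)
\]
given by the action. Hence $\bigoplus_dK_d$ is a $\bfg$-submodule, and it is the
smallest one with integrable quotient.
\end{proof}

\subsection{The optimal bound for \texorpdfstring{$\fsl_2$}{sl2}}
Let $\bfg$ be thin over $\fg=\fsl_2$, so that
$V=\bigoplus_{m\ge1}L(m)^{\oplus a_m}$ with all $a_m$ finite. Consider the
symmetric algebra
\[
R=\bigoplus_{k\ge0}R_k=
S\Big(\bigoplus_{m\ge1}L(\lfloor m/2\rfloor)^{\oplus a_m}\Big),
\]
graded so that the generators indexed by $m$ lie in $R_{\lceil m/2\rceil}$.
Theorem~\ref{B} follows from the next result by taking dimensions.

\begin{theorem}\label{th:sl2}
As a $\fg$-module, $W(n)$ is a quotient of
$\bigoplus_{k=0}^nR_k\otimes L(n-k)$. If $\bfg=\fg\ltimes V$, the two modules are
isomorphic.
\end{theorem}

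\begin{proof}
By Lemmas \ref{lm:weyl} and \ref{lm:ab}, we may assume that
$\bfg=\fg\ltimes V$. Choose any positive grading of $V$ by finite-dimensional
submodules. We apply Section~\ref{sec:graded} with $\fa=V_{>0}$, the sum of the
positive weight spaces, so that $F=S(V/V_{>0})$. There is an isomorphism of
$\fb$-modules
\[
L(m)/L(m)_{>0}\cong L(\lfloor m/2\rfloor)\otimes\bC_{-\lceil m/2\rceil},
\]
since each side has dimension $\lfloor m/2\rfloor+1$ and is generated under
$\fn_+$ by a vector of weight $-m$. Hence
$F\cong\bigoplus_kR_k\otimes\bC_{-k}$. As $R_k$ is a finite-dimensional
$\fg$-module, the tensor identity gives
\[
N(n)\cong\bigoplus_{k\ge0}R_k\otimes M(n-k),
\]
where $M(j)$ is the Verma module. The maximal integrable quotient of $M(j)$ is
$L(j)$ for $j\ge0$ and zero for $j<0$. Taking this quotient commutes with
tensoring by $R_k$, because
$\Hom_\fg(R_k\otimes M(j),Y)=\Hom_\fg(M(j),R_k^*\otimes Y)$. It remains to apply
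Lemma~\ref{lm:graded}.
\end{proof}

\begin{remark}
If $V$ is a sum of copies of $L(2)$, then $\fg\ltimes V=\fsl_2\otimes A$ for a
commutative algebra $A$. In this case the character obtained above also follows
from the description $W(n)\cong S^n(\bC^2\otimes A)$ of Feigin and Loktev
\cite{FL}.
\end{remark}

\subsection{Arbitrary rank}
Let $G$ be the simply connected group with Lie algebra $\fg$. It acts on all
integrable $\fg$-modules. Let $L(\mu)^+$ be the sum of the weight spaces of
$L(\mu)$ of height at least $\frac12\hgt\mu$. The point of the next lemma is that
one finite set works for all $\mu$.

\begin{lemma}\label{lm:span}
There is a finite set $\Gamma\subset G$ such that
$L(\mu)=\sum_{g\in\Gamma}gL(\mu)^+$ for all $\mu\in P_+$.
\end{lemma}

\begin{proof}
We use the Schwartz--Zippel lemma with multiplicities \cite[\S2]{DKSS}: if
$\Sigma\subset\bC$ is finite, the orders of vanishing of a nonzero polynomial of
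degree at most $D$ on $\bC^l$ at the points of $\Sigma^l$ add up to at most
$D|\Sigma|^{l-1}$.

Let $\eta$ be the largest height of a root. Identify $\fn_-$ with $\bC^l$, choose
$\Sigma$ with $2\eta$ elements, and put $\Gamma=\exp(\Sigma^l)$. Suppose that
$\xi\in L(\mu)^*$ vanishes on $gL(\mu)^+$ for all $g\in\Gamma$. Let $v$ be a
highest weight vector of $L(\mu)$ and $D=\hgt\mu$. Since $\fn_-$ lowers heights
by at least $2$, the polynomial $\varphi(y)=\xi(\exp(y)v)$ on $\fn_-$ has degree
at most $D$.

For $y\in\fn_-$ and $k\le D/(2\eta)$ we have $y^kv\in L(\mu)^+$. So, for
$y_0\in\Sigma^l$, the polynomial $y\mapsto\xi(\exp(y_0)\exp(y)v)$ vanishes at
zero to order greater than $D/(2\eta)$. The map
$y\mapsto\log(\exp(y_0)\exp(y))$ is a polynomial automorphism of $\fn_-$ that
sends $0$ to $y_0$. Hence $\varphi$ vanishes to order greater than $D/|\Sigma|$
at every point of $\Sigma^l$, and so $\varphi=0$. The vectors $\exp(y)v$ span
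$L(\mu)$, so $\xi=0$.
\end{proof}

Suppose that $\bfg$ is thin. Let $b_j$ be the total dimension of the isotypic
components of $V$ whose highest weights have height $j$. These numbers are
finite, and $b_0=0$. Define $p(N)$ by
\[
\sum_{N\ge0}p(N)t^N=\frac1{1-t}\prod_{j\ge1}\frac1{(1-t^j)^{b_j}}.
\]

\begin{theorem}\label{th:bound}
There is an integer $C$, depending only on $\fg$, such that
\[
\dim\Bind_{\Omega_n}(E)\le p(Cn)\dim E
\]
for every thin $\bfg$, every $n\ge0$ and every finite-dimensional $E$.
\end{theorem}

\begin{proof}
Take $C=4|\Gamma|$. By Lemma~\ref{lm:ab} we may assume that
$\bfg=\fg\ltimes V$. Then $M=\Bind_{\Omega_n}(E)$ is a quotient of
$S(V)\otimes E$. Decompose $V$ into irreducible summands. It suffices to show
that a product $y_1\cdots y_k$, with $y_i$ in a summand $L(\mu_i)$, kills $M$
whenever $\sum_i\hgt\mu_i>Cn$. Indeed, in a basis of $V$ adapted to the
decomposition, only $p(Cn)$ monomials are not of this form.

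By Lemma~\ref{lm:span} and multilinearity, we may assume that $y_i=g_iy_i'$ with
$g_i\in\Gamma$ and $y_i'\in L(\mu_i)^+$. For some $g\in\Gamma$, the set
$I=\{i:g_i=g\}$ satisfies $\sum_{i\in I}\hgt\mu_i>4n$. The operator
$\prod_{i\in I}y_i'$ then raises heights by more than $2n$, so it kills $M$ by
\eqref{eq:weights}. Its conjugate $\prod_{i\in I}y_i$ by $g$ also kills $M$. Since
the $y_i$ commute, so does $y_1\cdots y_k$.
\end{proof}

The bound has the right logarithmic order for two of Cartan's series.

\begin{corollary}\label{cor:cartan}
Let $\bfg$ be the Lie algebra of polynomial Hamiltonian, respectively
divergence-free, vector fields on $\bC^r$ that vanish at the origin, where
$r\ge2$. Let $\fg$ be $\fsp_r$, respectively $\fsl_r$. For every regular
$\lambda\in P_+$,
\[
\log\dim W(n\lambda)\asymp n^{r/(r+1)}\qquad(n\to\infty).
\]
\end{corollary}

\begin{proof}
If $Y$ is a positively graded space with $\dim Y_{(i)}\asymp i^{r-1}$, then the
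part of $S(Y)$ of degree at most $D$ satisfies
\begin{equation}\label{eq:count}
\log\dim S(Y)_{\le D}\asymp D^{r/(r+1)}.
\end{equation}
Indeed, evaluating the Hilbert series at $e^{-s}$ bounds the left side by
$sD+O(s^{-r})$, and we take $s=D^{-1/(r+1)}$. For the lower bound, count the
square-free monomials in the basis vectors of degree at most $j$, where $j$ is a
small multiple of $D^{1/(r+1)}$.

The component $\bfg_{(i)}$ of the standard grading is irreducible. Up to duality,
its highest weight is $(i+2)\omega_1$, respectively
$(i+1)\omega_1+\omega_{r-1}$. This weight has height $\asymp i$, and
$\dim\bfg_{(i)}\asymp i^{r-1}$. The upper bound now follows from
Theorem~\ref{th:bound} and \eqref{eq:count}.

For the lower bound, use Section~\ref{sec:graded} with $\fa=\fu\cap\bfn_+$. Each
orbit of the Weyl group in $P$ sums to zero, so it contains a weight of height at
most zero. Hence $\dim(\fu/\fa)_{(i)}\asymp i^{r-1}$. By \eqref{eq:weights},
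there is $C'$ such that $|\langle\nu,\alpha^\vee\rangle|\le C'd$ for all weights
$\nu$ of $F_{(d)}$ and all $\alpha\in\Delta_+$. So, for $d\le n/C'$, the module
$N(n\lambda)_{(d)}$ is filtered by $\dim F_{(d)}$ Verma modules with highest
weights in $P_+$. Such Verma modules are projective in the category $\mathcal O$
\cite[\S3.8]{Hum}, so the filtration splits. Each of them has a nonzero
finite-dimensional quotient. By Lemma~\ref{lm:graded},
$\dim W(n\lambda)_{(d)}\ge\dim F_{(d)}$ for all $d\le n/C'$, and
\eqref{eq:count} completes the proof.
\end{proof}

\section{Weyl modules for \texorpdfstring{$L_0(\HH_2)$}{L0H2}}\label{sec:H2}

Let $\bfg=L_0(\HH_2)$. This is the span of the monomials of degree at least two
in $\bC[x,y]$, with the Poisson bracket. Its component $\bfg_{(i)}$ consists of
the homogeneous polynomials of degree $i+2$ and is isomorphic to $L(i+2)$ over
$\fg=\bfg_{(0)}\cong\fsl_2$. The \emph{local Weyl module} $W_\pi(n)$ of
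\cite[\S5]{DM} is the quotient of $W(n)$ obtained by requiring that the weight
zero part of $\fu$ kill the generator. Thus $W_\pi(n)=W_\fa(n)$, where $\fa$ is
the sum of the weight spaces of $\fu$ of non-negative weight. We fix this $\fa$
and the corresponding module $F$.

\subsection{A lower bound}
The next lemma is the Riemann--Roch inequality for a homogeneous vector bundle on
$\mathbb P^1$, stated algebraically.

\begin{lemma}\label{lm:RR}
Let $Y=\bigoplus_{j\in\bZ}Y_j$ be a finite-dimensional weight module over
$\fb\subset\fsl_2$. The maximal integrable quotient of
$U(\fg)\otimes_{U(\fb)}Y$ has dimension at least $\sum_{j\in\bZ}(j+1)\dim Y_j$.
\end{lemma}

\begin{proof}
For $j\ge0$, the multiplicity of $L(j)$ in that quotient is the dimension of
$\Hom_\fb(Y,L(j))\cong\Hom_\fb(L(j),Y^*)$. As a $\fb$-module, $L(j)$ is generated
by a vector $v$ of weight $-j$ with the single relation $e^{j+1}v=0$, where $e$
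spans $\fn_+$. So this space is the kernel of
$e^{j+1}\colon(Y^*)_{-j}\to(Y^*)_{j+2}$, and its dimension is at least
$\dim Y_j-\dim Y_{-j-2}$. Multiply by $j+1$ and sum over $j\ge0$.
\end{proof}

The space $(\fu/\fa)_{(i)}$ has a basis of weight vectors $y_{i,j}$, where
$1\le j\le c_i=\lceil i/2\rceil+1$. Their weights are the negative numbers among
$-i-2,-i,-i+2,\dots$, so their average is at least $-i/2-2$. The monomials in the
$y_{i,j}$ index a basis of weight vectors of $F$.

Let $k_d$ be the average number of factors in a monomial of degree $d$. By
symmetry, the average exponent of $y_{i,j}$ in such a monomial does not depend on
$j$. Hence the average weight of a monomial of degree $d$ is at least
$-d/2-2k_d$. Lemmas \ref{lm:graded} and \ref{lm:RR} give
\begin{equation}\label{eq:lower}
\dim W_\pi(n)_{(d)}\ge\Big(n+1-\frac d2-2k_d\Big)\dim F_{(d)}.
\end{equation}

\begin{example}
There are $45$ monomials of degree $5$, and their weights add up to $-331$.
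Lemma~\ref{lm:RR} gives $\dim W_\pi(7)_{(5)}\ge8\cdot45-331=29$. This is exactly
the dimension of the component $2L(4)\oplus5L(2)\oplus4L(0)$ found in
\cite[\S5.2]{DM}.
\end{example}

\subsection{Counting monomials}
To use \eqref{eq:lower}, we need degrees $d$ for which $k_d$ is much smaller than
$d$. We find them with random monomials, a device used for ordinary partitions by
Fristedt \cite{Fr}.

If $\psi$ is integrable and of bounded variation on $(0,\infty)$, then
$\sum_{i\ge1}\psi(si)=s^{-1}\int_0^\infty\psi(u)\,du+O(1)$ as $s\to0^+$. The
integrals of $-u\log(1-e^{-u})$ and $u^2/(e^u-1)$ are $\zeta(3)$ and $2\zeta(3)$.
Also, $-\sum_i\log(1-e^{-si})\le\zeta(2)/s$ by comparison with an integral.
Therefore any sequence $\gamma_i=\gamma i+O(1)$ satisfies
\begin{equation}\label{eq:sums}
\begin{aligned}
-\sum_{i\ge1}\gamma_i\log(1-e^{-si})&=\frac{\gamma\zeta(3)}{s^2}+O(s^{-1}),&
\sum_{i\ge1}\frac{\gamma_i}{e^{si}-1}&=O(s^{-2}),\\
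\sum_{i\ge1}\frac{i\gamma_i}{e^{si}-1}&=\frac{2\gamma\zeta(3)}{s^3}+O(s^{-2}),&
\quad\sum_{i\ge1}\frac{i^2\gamma_ie^{si}}{(e^{si}-1)^2}&=O(s^{-4}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lm:random}
For each small $s>0$ there is an integer $d$ such that
\[
d=\frac{\zeta(3)}{s^3}+O(s^{-2}),\qquad k_d=O(s^{-2}),\qquad
\log\dim F_{(d)}\ge\frac{3\zeta(3)}{2s^2}-O(s^{-1}).
\]
\end{lemma}

\begin{proof}
Give each monomial of degree $d$ the probability $e^{-sd}/Z$, where
$Z=\prod_i(1-e^{-si})^{-c_i}$. The exponents of the $y_{i,j}$ are then
independent geometric random variables, with mean $1/(e^{si}-1)$ and variance
$e^{si}/(e^{si}-1)^2$. Let $D$ be the degree of the random monomial and $K$ its
number of factors. By \eqref{eq:sums} with $\gamma=1/2$,
\begin{gather*}
\log Z=\frac{\zeta(3)}{2s^2}+O(s^{-1}),\qquad
\bE D=\frac{\zeta(3)}{s^3}+O(s^{-2}),\\
\Var D=O(s^{-4}),\qquad\bE K=O(s^{-2}).
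\end{gather*}
Monomials of the same degree are equally likely, so $\bE k_D=\bE K$. By the
inequalities of Chebyshev and Markov, with probability at least $1/2$ the degree
$D$ lies in the set
\[
\{d:\ |d-\bE D|\le2\sqrt{\Var D},\ \ k_d\le4\,\bE K\}.
\]
This set has $O(s^{-2})$ elements. So for one of its elements $d$, the
probability $e^{-sd}\dim F_{(d)}/Z$ of the event $D=d$ is at least a positive
constant times $s^2$. Then
$\log\dim F_{(d)}\ge\log Z+sd-O(\log(1/s))$, which gives the last estimate.
\end{proof}

\subsection{Dimension, top degree and socle}

\begin{proof}[Proof of Theorem~\ref{C}]
Since $W_\pi(n)$ is a graded quotient of $W(n)$, in (1) and (2) it suffices to
prove the upper bounds for $W(n)$ and the lower bounds for $W_\pi(n)$.

\emph{Upper bounds.} We have $a_1=a_2=0$ and $a_m=1$ for $m\ge3$. The series on
the right in Theorem~\ref{B} is therefore
$(1-t)^{-2}\prod_{k\ge2}(1-t^k)^{-2k-1}$. Putting $t=e^{-s}$ and using
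\eqref{eq:sums}, we get
\[
\log\dim W(n)\le sn+2\zeta(3)s^{-2}+O(s^{-1}).
\]
For $s=(4\zeta(3)/n)^{1/3}$, the right side is $cn^{2/3}+O(n^{1/3})$.

Next, run the proof of Theorem~\ref{th:sl2} with the grading of $V$ inherited
from $\bfg$. All maps in that proof then preserve degrees. The generators of $R$
indexed by $m$ have degree $m-2\le2\lceil m/2\rceil-2$, and the factors $L(n-k)$
have degree zero. So for $k\ge1$ the space $R_k$ lies in degrees at most $2k-2$.
Hence $W(n)$ lies in degrees at most $2n-2$.

\emph{Lower bounds.} For a constant $A>0$ and large $n$, define $s$ by
$\zeta(3)s^{-3}=2n-An^{2/3}$, and take $d$ from Lemma~\ref{lm:random}. Since
$s^{-2}\le(2n/\zeta(3))^{2/3}$, we have
\[
\frac d2+2k_d\le n-\frac A2n^{2/3}+A'n^{2/3},
\]
where $A'>0$ does not depend on $A$. Choose $A=2A'$. Then \eqref{eq:lower} gives
$\dim W_\pi(n)_{(d)}\ge\dim F_{(d)}$. As $\frac32\zeta(3)^{1/3}2^{2/3}=c$, we
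obtain
\begin{equation}\label{eq:big}
d=2n-O(n^{2/3}),\qquad\log\dim W_\pi(n)_{(d)}\ge cn^{2/3}-O(n^{1/3}).
\end{equation}
This proves (1) and (2).

\emph{The socle.} The upper bound in (3) follows from (1). The space $W^\fu$ of
vectors killed by $\fu$ is a semisimple $\bfg$-submodule, so it lies in $\soc W$.
Its dual is $W^*/\fu W^*$. Let $Y$ be a graded complement to $\fu W^*$ in $W^*$.
Then $\dim Y\le\dim\soc W$, and $W^*=U(\fu)Y$ because $\fu$ raises degrees.

By (2), $Y$ lies in degrees greater than $-2n$. Take $d$ as in \eqref{eq:big}.
The component of $W^*$ of degree $-d$ is contained in $U(\fu)_{\le2n-d}Y$, so
\[
\dim W_\pi(n)_{(d)}\le\dim W_{(d)}\le\dim U(\fu)_{\le2n-d}\cdot\dim\soc W.
\]
Since $2n-d=O(n^{2/3})$, the PBW theorem and \eqref{eq:count} with $r=2$ give
$\log\dim U(\fu)_{\le2n-d}=O(n^{4/9})$. Together with \eqref{eq:big}, this proves
(3).
\end{proof}

\begin{remark}\label{rm:socle}
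We have used the word socle for the sum of all simple submodules. In this sense
the conjecture $\soc W_\pi(n)\cong L(1)$ already fails for $n=3$. Indeed, by
\cite[\S5.2]{DM} the components of $W_\pi(3)$ are $L(3)$, $L(2)\oplus L(0)$ and
$L(1)$. As $\bfg_{(1)}\cong L(3)$, the summand $L(0)$ is killed by $\fu$.
Theorem~\ref{C} shows that, on the logarithmic scale, the socle is asymptotically
as large as the whole module.

The tables in \cite{DM} suggest a weaker reading of the conjecture, namely that
the last nonzero graded component of $W_\pi(n)$ is $L(1)$. Theorem~\ref{C} shows
that for large $n$ this component is no longer in degree $n-1$, where the tables
place it. We do not determine its isomorphism type.
\end{remark}

\end{document}
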